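\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Prob}{\mathbb{P}}

\title{\bf Irreducible representations of the loop $ax+b$ group\\ and resampling of Brownian loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that Zeitlin's unitary representations of the centrally extended loop $ax+b$ group are irreducible. For any two nonzero vectors we find a nonzero matrix coefficient, by resampling a Brownian loop at finitely many points and applying the uniqueness theorem for the Fourier transform on $\R^n$. The proof treats free and based loops together, and it covers every irreducible member of the family.
\end{abstract}

\section{Introduction}
The affine group $G$ of the line, or $ax+b$ group, has two infinite-dimensional irreducible unitary representations \cite{gn}. Both act on $L^2(\R)$, where one subgroup acts by translations and the other by multiplications. On passing to loops in $G$, one has to replace the Lebesgue measure by a measure which is only quasi-invariant.

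Zeitlin \cite{z} did this with the Wiener measure. He constructed unitary representations $\rho_{\lambda,k}$ of the centrally extended loop group $\hat G$ and of its based version $\hat G_0$, labeled by an imaginary function $\lambda$ and a central charge $k\in\R$. His main theorem \cite[Theorems 4.3 and 4.4]{z} says that they are irreducible when $\lambda$ is a nonzero constant. He also states, without proof, that this holds when $i\lambda$ has a fixed sign. A survey is given in \cite{zs}. The results of \cite{z} on the loop $\Gamma$-function do not depend on irreducibility and are not discussed here.

The proof in \cite{z}, which is written for $\hat G_0$, studies an operator commuting with the representation. The Fourier--Wiener transform and the density of exponential functionals are used to show that it commutes with all multiplication operators. It is then itself a multiplication operator, and the last step, that the multiplier is constant, tacitly uses the ergodicity of the Wiener measure. This is the standard scheme for such representations. Its most economical form known to us is \cite[Theorem 2.4]{bb}, and it is used, for instance, in \cite[Appendix C]{nv}. It needs a weak$^*$ density statement, the theorem that $L^\infty$ is a maximal abelian algebra of operators, and an ergodicity theorem.

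In this article we work directly with matrix coefficients and prove that {\it $\rho_{\lambda,k}$ is irreducible, for both groups and every $k$, unless $\lambda$ vanishes almost everywhere on some interval}. Given two nonzero vectors, we translate the first until its support meets the support of the second. Then we choose a multiplication operator from the group which makes their inner product nonzero. The translation comes from the single inequality (\ref{key}), and the multiplication operator from Fourier uniqueness on $\R^n$. The proof uses no commutant, no operator algebras and no density of exponential functionals, and it quotes no ergodicity theorem or zero--one law. The Cameron--Martin formula serves only to define the representation.

The ingredients have classical sources. The plan is that of the computation for $G$ which underlies the wavelet transform \cite{gm}. The statement of Lemma 3.1 is a form of the known ergodicity of Gaussian measures \cite[Section 2.5]{bog}. Its proof combines L\'evy's polygonal decomposition of Brownian motion with approximation by cylinder sets, as in the usual proofs of the Kolmogorov and Hewitt--Savage laws. Lemma 4.1 is dual to the density hypothesis of \cite{bb}, where Fourier uniqueness is used in a similar way for finite-dimensional examples. Our contribution is the short route through these ideas.

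Section 2 recalls the argument for $G$. Section 3 introduces the measures and proves the resampling lemma. In Section 4 we construct the representations and prove that they are irreducible. Section 5 shows that the condition on $\lambda$ is necessary and comments on the classification problem.

\section{The affine group of a line}
This section only serves as a guide. For real $\nu\neq0$, the group $G$ acts on $L^2(\R)$ by
\[
R(e^\alpha,b)f(x)=e^{i\nu be^x}f(x+\alpha).
\]
Let $\phi,\psi$ be nonzero vectors. The function $h_\alpha(x)=\phi(x+\alpha)\overline{\psi(x)}$ is nonzero for some $\alpha$, because
\[
\iint|h_\alpha(x)|^2\,dx\,d\alpha=\|\phi\|^2\|\psi\|^2 .
\]
As a function of $b$, the coefficient $(R(e^\alpha,b)\phi,\psi)$ is the Fourier transform of the measure $h_\alpha\,dx$ in the variable $\nu e^x$. So it is nonzero for some $b$, and $R$ is irreducible.

For loops there is no Lebesgue measure $d\alpha$. Lemma 3.1 replaces the integration over $\alpha$.

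\section{Wiener measure on loops}
\noindent{\bf Notation.} A loop is a continuous real function $x$ on $[0,2\pi]$ with $x(0)=x(2\pi)$. It is based if $x(0)=0$. We write $C'$ for the space of absolutely continuous loops with derivative in $L^2$. Integrals in $u$ are taken over $[0,2\pi]$, and intervals have positive length.

\medskip
\noindent{\bf 3.1. The measures.} Fix $t>0$. Let $w_0$ be the conditional Wiener measure on based loops, normalized to have mass one. It is the centered Gaussian measure with covariance $t(\min(u,v)-uv/2\pi)$. We treat two cases at once.
\begin{itemize}
\item {\it Based case.} $\X$ is the space of based loops, and $m=w=w_0$.
\item {\it Free case.} $\X$ is the space of all loops, each written as a based loop plus a constant $x_0$. We put $m=w_0\times dx_0$ and $w=w_0\times\gamma$, where $\gamma$ is the standard normal law.
\end{itemize}
The representation space is $H=L^2(\X,m)$, called $H^0_l$ and $H_l$ respectively in \cite{z}. The auxiliary probability measure $w$ has the same null sets as $m$. It is centered Gaussian, and its covariance $K(u,v)$ is that of $w_0$, increased by $1$ in the free case.

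We use two textbook facts. First, the cylinder sets
\[
C=\{x\in\X:(x(u_1),\dots,x(u_n))\in S\},\qquad S\subset\R^n\ \text{Borel},
\]
form an algebra which generates the Borel $\sigma$-algebra of $\X$. Hence a finite complex measure vanishing on them is zero, and $\inf_C w(F\triangle C)=0$ for every Borel set $F$.

Second, for $\alpha\in\X\cap C'$ and Borel $\Phi\ge0$, the Cameron--Martin formula \cite[Section 2.4]{bog} reads
\begin{equation}\label{cm}
\int\Phi(x+\alpha)J_\alpha(x)\,dm=\int\Phi\,dm,\qquad
J_\alpha(x)=e^{-\frac1t\int\alpha'dx-\frac1{2t}\int(\alpha')^2du}.
\end{equation}
Here $\int\alpha'dx$ is the Wiener integral. The free case follows from the based one, since $dx_0$ is translation invariant. Applying (\ref{cm}) twice gives
\begin{equation}\label{coc}
J_{\alpha+\beta}(x)=J_\alpha(x)J_\beta(x+\alpha)\quad\text{a.e.}
\end{equation}

\medskip
\noindent{\bf 3.2. Resampling.} Any two sets of positive measure can be made to overlap.

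\medskip
\noindent{\bf Lemma 3.1.} {\it If $E,F\subset\X$ are Borel sets of positive measure, then $\{x\in E: x+\alpha\in F\}$ has positive measure for some piecewise linear $\alpha\in\X$.}

\medskip
\noindent{\bf Proof.} Suppose that all these sets are null. Let $C$ be any cylinder set, and call its points $u_j$, together with $0,\pi,2\pi$, the nodes. Let $L\subset\X$ be the finite-dimensional space of loops which are linear between consecutive nodes, and let $\Pi:\X\to L$ be interpolation at the nodes. Take independent random loops $x,y$ with law $w$, and give $x$ the values of $y$ at the nodes:
\[
z=(x-\Pi x)+\Pi y .
\]
This loop has three properties.

i) {\it $z\in C$ if and only if $y\in C$}, since $z$ and $y$ agree at the nodes.

ii) {\it $z$ has law $w$.} For a node $v$, the function $K(\cdot,v)$ lies in $L$ and is therefore fixed by $\Pi$. This says that $x-\Pi x$ is uncorrelated with $x(v)$. The variables are jointly Gaussian, so $x-\Pi x$ is independent of $\Pi x$. Replacing $\Pi x$ by the independent copy $\Pi y$ thus preserves the law.

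iii) {\it $\Prob(x\in E,\ z\in F)=0$.} By our supposition and Fubini's theorem, the set $\{\alpha\in L:x+\alpha\in F\}$ is Lebesgue null for almost every $x\in E$. For fixed $x$, the vector $z-x=\Pi y-\Pi x$ has a Gaussian density on $L$, so it almost surely avoids this set.

Using iii), i) and ii) in turn, we get
\begin{equation}\label{key}
\begin{split}
w(E)w(F)&=\Prob(x\in E,\ y\in F)\le\Prob(y\in F,\ z\notin F)\\
&\le\Prob(y\in F\setminus C)+\Prob(z\in C\setminus F)=w(F\triangle C).
\end{split}
\end{equation}
The right side can be made arbitrarily small, a contradiction.\hfill$\blacksquare$

\section{Unitary representations of the loop $ax+b$ group}
\noindent{\bf 4.1. The groups.} Fix $k\in\R$. Consider the triples $(e^\alpha,b,s)$ with $\alpha\in\X\cap C'$, $b\in C'$ and $s\in\R$, multiplied by the rule
\[
(e^{\alpha_1},b_1,s_1)(e^{\alpha_2},b_2,s_2)=
\Big(e^{\alpha_1+\alpha_2},\ b_1+e^{\alpha_1}b_2,\ s_1+s_2+k\int\alpha_1\alpha_2'\,du\Big).
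\]
They form the group $\hat G$ in the free case and $\hat G_0$ in the based case.

\medskip
\noindent{\bf 4.2. The representations.} Let $\lambda=i\nu$ with $\nu\in L^2([0,2\pi];\R)$. Put
\[
\chi_b(x)=e^{i\int\nu(u)b(u)e^{x(u)}du},
\]
and for $f\in H$ define
\begin{equation}\label{rep}
\rho_{\lambda,k}(e^\alpha,b,s)f(x)=e^{is}\,\chi_b(x)\,e^{ik\int\alpha'x\,du}\,J_\alpha(x)^{1/2}f(x+\alpha).
\end{equation}

\noindent{\bf Theorem 4.1.} {\it The operators (\ref{rep}) form a unitary representation of $\hat G$ in the free case, and of $\hat G_0$ in the based case.}

\medskip
\noindent{\bf Proof.} They are isometries by (\ref{cm}). They obey the group law by (\ref{coc}) and the identities
\[
\chi_{b_1}(x)\chi_{b_2}(x+\alpha_1)=\chi_{b_1+e^{\alpha_1}b_2}(x),
\]
\[
\int\alpha_1'x\,du+\int\alpha_2'(x+\alpha_1)\,du=\int(\alpha_1+\alpha_2)'x\,du+\int\alpha_1\alpha_2'\,du .
\]
In particular they are invertible, hence unitary.\hfill$\blacksquare$

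\medskip
\noindent{\bf Remark.} The phase printed in \cite{z} is $e^{ik\int\alpha\,dx}=e^{-ik\int\alpha'x\,du}$. The group law requires the sign in (\ref{rep}), and since $k$ is arbitrary, both families of operators are covered. The constant in \cite[Theorem 4.4]{z} is printed as real. It must be read as imaginary, as \cite[Theorem 4.3]{z} requires.

\medskip
\noindent{\bf 4.3. Irreducibility.} In this subsection we assume that
\begin{equation}\label{supp}
\int_I|\nu|\,du>0\quad\text{for every interval }I\subset[0,2\pi].
\end{equation}
This holds for nonzero constants, and for all strictly positive or strictly negative $\nu$.

\medskip
\noindent{\bf Lemma 4.1.} {\it If $h\in L^1(\X,m)$ and $\int h\chi_b\,dm=0$ for all $b\in C'$, then $h=0$.}

\medskip
\noindent{\bf Proof.} Given a point $v$, take intervals $I_r$ shrinking to $v$ and smooth $b_r$ supported in the interior of $I_r$, with $\int\nu b_r\,du=1$ and $\int|\nu b_r|\,du\le2$. By (\ref{supp}), one gets such a $b_r$ by normalizing a smooth approximation to $\operatorname{sgn}\nu$ on $I_r$. Then $\int\nu b_re^x\,du\to e^{x(v)}$ for every $x\in\X$. Taking linear combinations and using dominated convergence, we obtain
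\[
\int h(x)\,e^{i\sum_jc_je^{x(u_j)}}\,dm=0
\]
for all points $u_1,\dots,u_n$ and all $c\in\R^n$. So the image of the finite complex measure $h\,dm$ under $x\mapsto(e^{x(u_1)},\dots,e^{x(u_n)})$ has zero Fourier transform, and is zero. Thus $h\,dm$ vanishes on all cylinder sets, and $h=0$.\hfill$\blacksquare$

\medskip
\noindent{\bf Theorem 4.2.} {\it Under condition (\ref{supp}), the representations $\rho_{\lambda,k}$ of $\hat G$ and of $\hat G_0$ are irreducible for all $k\in\R$ and $t>0$.}

\medskip
\noindent{\bf Proof.} Let $\phi,\psi\in H$ be nonzero. Lemma 3.1, applied to $E=\{\psi\ne0\}$ and $F=\{\phi\ne0\}$, gives an $\alpha\in\X\cap C'$ for which the integrable function
\[
h=\overline\psi\cdot\rho_{\lambda,k}(e^\alpha,0,0)\phi
\]
is nonzero. Lemma 4.1 then gives a $b\in C'$ with
\[
(\rho_{\lambda,k}(e^\alpha,b,0)\phi,\psi)=\int h\chi_b\,dm\neq0 .
\]
So a closed invariant subspace and its orthogonal complement cannot both be nonzero.\hfill$\blacksquare$

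\section{Concluding remarks}
\noindent{\bf 5.1. Equivalences and the converse.} The following two statements appear in \cite[Sections 4.3 and 4.4]{z}. We derive both from one identity.

\medskip
\noindent{\bf Proposition 5.1.} {\it i) The representations $\rho_{\lambda,k}$ and $\rho_{e^\xi\lambda,k}$ are equivalent for $\xi\in\X\cap C'$.\\
ii) If (\ref{supp}) fails, then $\rho_{\lambda,k}$ is reducible.}

\medskip
\noindent{\bf Proof.} Let $U_\xi=\rho_{0,-k}(e^\xi,0,0)$. Formula (\ref{coc}) and the equality $\int\alpha'\xi\,du=-\int\xi'\alpha\,du$ give
\[
U_\xi\,\rho_{\lambda,k}(e^\alpha,b,s)=\rho_{e^\xi\lambda,k}(e^\alpha,b,s)\,U_\xi ,
\]
which proves i). If $\lambda=0$ a.e.\ on an interval, take a smooth $\xi$ supported in its interior, with $\xi(v)=\pi$ at some point $v$. Then $e^\xi\lambda=\lambda$, so $U_\xi$ commutes with the representation. It is not a scalar, because it anticommutes with multiplication by $e^{ix(v)}$. Its spectral projections give proper invariant subspaces.\hfill$\blacksquare$

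\medskip
\noindent{\bf 5.2. The classification problem.} It is conjectured in \cite[Section 4.4]{z} that every irreducible unitary representation of $\hat G$ either is trivial on the elements $(1,b,0)$, or is equivalent to some $\rho_{i\nu,k}$ with $\nu>0$ or $\nu<0$. Theorem 4.2 shows that this list has to be enlarged.

Consider the self-adjoint generators of the groups $r\mapsto(1,rb,0)$ with $b\ge0$. In $\rho_{i\nu,k}$ they act as multiplication by $\int\nu be^x\,du$. In each representation on the list they are therefore all nonnegative or all nonpositive. For $\nu(u)=\sin u$, the generator is strictly positive when $b\neq0$ is supported in $(0,\pi)$, and strictly negative when $b\neq0$ is supported in $(\pi,2\pi)$. This representation is irreducible by Theorem 4.2, and it is not equivalent to any on the list.

\end{document}
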